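# The price of explainability for $k$-means is $\Theta(k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $k$ centers in $\mathbb R^d$ we construct a random axis-aligned decision tree with one center per leaf that increases the expected squared distance of every point by a factor $O(k)$. This improves the $O(k\log\log k)$ bound of Gupta, Pittu, Svensson and Yuan and proves their conjecture that the lower bound $\Omega(k)$ is tight. We also show that the squared-gap Random Thresholds algorithm has ratio $\Omega(k\log\log k)$, so it does not attain the optimal bound. The analysis resembles the birth-time method of Thäle, Weiß and Nagel for random cell division.

## 1. Introduction

A *threshold tree* is a binary decision tree whose internal nodes test conditions $x_i\le\theta$. Following Dasgupta, Frost, Moshkovitz and Rashtchian [2], a $k$-clustering is *explainable* if its clusters are the leaves of a threshold tree with $k$ leaves. The *price of explainability* for $k$-means is the worst-case ratio, over all dimensions and finite data sets, of the best explainable $k$-means cost to the best unconstrained cost.

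### Previous results

| Bound | Source |
|---|---|
| $O(k^2)$ and $\Omega(\log k)$ | Dasgupta, Frost, Moshkovitz, Rashtchian [2] |
| $O(k\log^2k)$ and $\Omega(k)$ | Gamlath, Jia, Polak, Svensson [4] |
| $O(k\log k\log\log k)$ | Makarychev, Shan [7] |
| $O(k\log k)$ and $\Omega(k)$ | Esfandiari, Mirrokni, Narayanan [3] |
| $O(k\log\log k)$ | Gupta, Pittu, Svensson, Yuan [5] |

Better bounds hold in low dimension [1] or when extra leaves are allowed [8]. Recent work [6] treats private and $\ell_p^p$ variants. For $\ell_1$ $k$-medians the price is $\Theta(\log k)$ [5, 9].

For $k$-means, the authors of [5] leave the tight answer open. They conjecture "that the lower bound is tight and that it is achieved by the $k$-means variant of the Random Thresholds algorithm."

### New results

Write $|\cdot|$ for the Euclidean norm. A threshold tree $T$ *separates* a finite set $U$ if each leaf contains exactly one point of $U$. Then $T(x)$ denotes the point of $U$ in the leaf of $x$.

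**Theorem 1.** There is an absolute constant $C$ with the following property. For every $d$ and every set $U\subset\mathbb R^d$ of $k$ centers, there is a random threshold tree $T$ separating $U$ such that
$$\mathbb E\,|x-T(x)|^2\le Ck\,\min_{c\in U}|x-c|^2\qquad\text{for all }x\in\mathbb R^d .$$
The tree can be sampled from $U$ alone in expected time polynomial in $k$ and $d$, using real arithmetic and uniform and exponential random variables.

Apply Theorem 1 to an optimal set of centers and sum over the data. Together with the instances of [3, 4], on which every explainable clustering costs $\Omega(k)$ times the optimum, this gives:

**Corollary 2.** The price of explainability for $k$-means is $\Theta(k)$.

The second half of the conjecture concerns a specific algorithm. The standard $k$-means version of Random Thresholds [4] is the *squared-gap rule*. A *gap* is an interval between consecutive values of the centers in one coordinate. Among the gaps that split the centers of the current cell, the rule picks one with probability proportional to its squared length and cuts inside it. The gaps may be computed once from $U$, or recomputed from the centers in each cell. Neither version is optimal.

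**Theorem 3.** For every odd $k\ge33$ there is an instance on which both versions of the squared-gap rule have expected cost $\Omega(k\log\log k)$ times the cost of the reference centers.

### Method and credits

Thäle, Weiß and Nagel [10] study STIT tessellations, which arise from continuous-time random cell division. They mark a segment by two times: its own birth time and that of the earlier cut which *carries* it. They then use that division restarts independently on the two sides of the carrying cut. Given the marks, the numbers of cuts crossing the segment are Poisson. Mixing over an exponential variable and the birth times gives their formulas.

Our analysis takes a similar form for a point $x$ that is separated from its center $c$.

1. The cut that separates them plays the role of the carrying cut. We restart the process behind it.
2. For each distant center $f$ that might capture $x$, we introduce a second time $\tau_f$. Roughly, it is the time needed to cut away all nearby centers using only cuts that spare $f$.
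3. We count Poisson crossings of the relevant segments and mix over an exponential time. This bounds the capture probability by the probability of an event for one random *witness set* of centers. The witness set does not depend on $x$, on $c$, or on the carrying cut.

The witness set identifies where cuts are expensive. We avoid those places by taking the cut density to be the reciprocal of a Hardy–Littlewood maximal function. Our process is not itself a STIT process.

Three other ingredients have precedents. Exponential clocks were used for explainable $k$-medians in [3, 5, 9]. Quadratic cut measures around a median appear in [7, 8]. Charging a cut to the number of centers it splits off comes from [3].

The proofs of Theorems 1 and 3 are self-contained. Constants are not optimized.

## 2. The algorithm

### Notation

A *cut* is a pair $\xi=(i,\theta)$, with sides $\{x_i\le\theta\}$ and $\{x_i>\theta\}$. It *splits* $S$ if both sides meet $S$. Let $[a,b]$ be the set of cuts separating the points $a$ and $b$. For any third point $o$, the set $[a,b]$ is the symmetric difference of $[o,a]$ and $[o,b]$.

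For $m\in\mathbb R^d$, let $\Lambda_m$ be the measure on cuts with density $2|\theta-m_i|$. Integration and Cauchy–Schwarz give
$$\Lambda_m[m,a]=|a-m|^2,\qquad \Lambda_m[c,x]\le 2|c-m|\,|x-c|+|x-c|^2. \tag{1}$$

### States and anchors

The *state* $v$ of a node consists of its set of centers $S$, a reference set $S^0\supseteq S$, and a list of *anchors* $m^1,\dots,m^\ell\in\mathbb R^d$. The last anchor is a coordinatewise median of $S^0$.

At the root, $S=S^0=U$ and $\ell=1$. A child with center set $S'$ inherits the anchors and the reference set. If $|S'|\le\frac34|S^0|$, the child then resets $S^0$ to $S'$ and appends a coordinatewise median of $S'$ to the list. Anchors are never deleted.

A state with $|S|=1$ is a leaf. For any other state, put
$$n=|S|,\qquad m=m^\ell,\qquad V=\sum_{b\in S}|b-m|^2>0,\qquad K=10\ell(\ell+1),\qquad w=\frac1{8K}.$$
By construction,
$$n>\tfrac34|S^0|,\qquad \ell\le1+\log_{4/3}(k/n),\qquad K\ge20. \tag{2}$$

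### The witness set

For $f\in S$ let
$$N_f=\{a\in S:\ |a-m|^2\le w|f-m|^2\}.$$
The witness set $Y\subseteq S$ of the state $v$ is generated as follows.

1. Choose $f\in S$ with probability $|f-m|^2/V$.
2. Choose $t$ from the exponential distribution with rate $|f-m|^2/8$.
3. Sample a Poisson process of cuts with intensity $tK\Lambda_m$. Retain each cut in $[m,f]$ independently with probability $w$, and retain all other cuts.
4. Let $Y$ consist of those $a\in N_f$ that no retained cut separates from $f$.

These cuts are only simulated. They are not added to the tree.

### The cut measure

Let $Y_1,\dots,Y_n$ be independent copies of $Y$. For each coordinate $i$ define a random measure on $\mathbb R$:
$$\pi_i=\sum_{j=1}^{\ell}\frac{\delta_{m^j_i}}{j(j+1)}+\sum_{b\in S}\Big(\frac{|b-m|^2}{V}+\frac1n\Big)\delta_{b_i}+\frac1n\sum_{s:\,Y_s\ne\emptyset}\Big(\delta_{\min_{a\in Y_s}a_i}+\delta_{\max_{a\in Y_s}a_i}\Big).$$
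Its total mass is at most $5$. Set
$$g_i(\theta)=\inf\Big\{\frac{|I|}{\pi_i(I)}:\ I\text{ a compact interval},\ \theta\in I,\ \pi_i(I)>0\Big\}.$$
Let $\nu_v$ be the measure with density $h_v(i,\theta)=20\,\mathbb E g_i(\theta)$ on the cuts that split $S$, and density $0$ on all other cuts. Write $\|\nu_v\|$ for its total mass, which is positive and finite by Lemma 5 below. For a leaf put $\nu_v=0$.

**Algorithm.** At each non-leaf state $v$, draw a cut from $\nu_v/\|\nu_v\|$ and recurse independently on the two children.

Every cut splits the current set of centers, so the resulting tree separates $U$.

## 3. Properties of the cut measures

Fix a non-leaf state $v$.

**Lemma 4.** The anchor $m$ lies in the bounding box of $S$. For every $c\in\mathbb R^d$,
$$V\le8\sum_{b\in S}|b-c|^2 .$$

*Proof.* By (2), at least $n-|S^0|/2>n/3$ points $b\in S$ have $b_i\ge m_i$, and the same holds for $b_i\le m_i$. This proves the first claim. It also shows that at least $n/3$ points satisfy $|b_i-c_i|\ge|m_i-c_i|$. Summing over $i$ gives $n|m-c|^2\le3\sum_b|b-c|^2$. Now use $V\le2\sum_b|b-c|^2+2n|m-c|^2$. ∎

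For $c\in S$ and a cut $\xi$ splitting $S$, let $S'$ be the part of $S$ on the side of $\xi$ that does not contain $c$. Define
$$q(c,\xi)=\mathbb P(c\in Y,\ Y\cap S'=\emptyset),\qquad p_v(c,\xi)=\frac{|c-m|^2}{V}+\frac1n+q(c,\xi).$$

**Lemma 5.**

(a) $\nu_v[a,b]\ge|a-b|^2$ for all $a,b\in S$.

(b) $\nu_u\le K\Lambda_m$ whenever $u$ is $v$ or a descendant of $v$. Here $K$ and $m$ are those of $v$.

(c) For all $c\in S$ and $x\in\mathbb R^d$,
$$\int_{[c,x]}p_v(c,\xi)\,\nu_v(d\xi)\le20|x-c|^2 .$$

*Proof.* (a) We use the usual proof of the weak-type maximal inequality. Fix $\lambda>0$. Each point of $\{g_i<\lambda\}$ lies in an open interval $I$ with $|I|<\lambda\pi_i(I)$. Any compact subset of $\{g_i<\lambda\}$ is covered by finitely many such intervals, and a minimal subcover covers each point at most twice. Hence $\{g_i<\lambda\}$ has Lebesgue measure at most $2\lambda\pi_i(\mathbb R)\le10\lambda$. For every bounded interval $J$ it follows that
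$$\int_Jg_i(\theta)\,d\theta\ge\int_0^{|J|/10}(|J|-10\lambda)\,d\lambda=\frac{|J|^2}{20}. \tag{3}$$
Every cut in $[a,b]$ splits $S$. Apply (3) to the interval between $a_i$ and $b_i$, and sum over $i$.

(b) The point $m$ is the $\ell$-th anchor of $u$. So the measure $\pi_i$ of $u$ has an atom of mass at least $1/(\ell(\ell+1))$ at $m_i$. Taking $I$ to be the interval between $\theta$ and $m_i$ gives
$$h_u(i,\theta)\le20\ell(\ell+1)|\theta-m_i|=2K|\theta-m_i| .$$

(c) Let $\xi=(i,\theta)$ split $S$, let $q=q(c,\xi)$, and let $I$ be the closed interval between $c_i$ and $\theta$. The atom at $c_i$ gives
$$h_v(\xi)\Big(\frac{|c-m|^2}V+\frac1n\Big)\le20|\theta-c_i| .$$

Suppose $c\in Y_s$ and $Y_s\cap S'=\emptyset$. If $c_i\le\theta$, the largest $i$-th coordinate in $Y_s$ lies in $I$. If $c_i>\theta$, the smallest one does. Therefore $\pi_i(I)\ge(1+B)/n$ with $B\sim\mathrm{Bin}(n,q)$. For $q>0$,
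$$\mathbb E\frac1{1+B}=\frac{1-(1-q)^{n+1}}{(n+1)q}\le\frac1{(n+1)q}. \tag{4}$$
Thus $h_v(\xi)\,q\le20|\theta-c_i|$, which is trivial for $q=0$.

Altogether $h_v(\xi)p_v(c,\xi)\le40|\theta-c_i|$. Integrating over $[c,x]$ proves (c). ∎

## 4. The cost behind a carrying cut

Throughout this section, fix a non-leaf state $v$, a center $c\in S$, a cut $\xi$ splitting $S$, and a point $x\in\mathbb R^d$. Let $v'$ be the child that does not contain $c$, with center set $S'$. Let $T'$ be the random tree grown from $v'$. Its tests assign a center $T'(z)\in S'$ to every $z\in\mathbb R^d$, including $z=c$.

The symbols $n,m,V,K,w$ always refer to $v$. Put $L=1+2\ln n$.

**Proposition 6.**
$$\mathbb E|x-T'(x)|^2\le108K^2V\,p_v(c,\xi)+12KL^4|x-c|^2 .$$

### 4.1 Birth times

Translate so that $m=0$, and write $\Lambda=K\Lambda_0$. Only cuts splitting $S\cup\{x\}$ matter, and they have finite $\Lambda$-measure. Let $\Pi$ be a Poisson process of triples $(t,\zeta,y)$, consisting of a birth time $t>0$, such a cut $\zeta$, and a mark $y\in[0,1]$. Its intensity is $dt\,\Lambda(d\zeta)\,dy$.

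For $z\in\mathbb R^d$, define the *process following $z$* as follows. It starts at $v'$. When it is in state $u$ and a point $(t,\zeta,y)$ is born, it *accepts* that point if
$$y<\frac{d\nu_u}{d\Lambda}(\zeta).$$
It then moves to the child of $u$ on the side of $\zeta$ containing $z$.

By Lemma 5(b), the derivative is at most $1$. So in state $u$, accepted cuts arrive with intensity exactly $\nu_u$. The process ends at a single center $F(z)$, which has the same law as $T'(z)$. We use the same $\Pi$ for $z=c$ and $z=x$.

### 4.2 Where $c$ is sent

**Lemma 7.** $\ \mathbb E|F(c)|^2\le80K\ln(8K)\,|c|^2+32KV\,q(c,\xi)$.

*Proof.* Call $f\in S'$ *remote* if $c\in N_f$, that is, if $|f|^2\ge8K|c|^2$. Fix a remote $f$ and put $r=|f|$. Since $f\neq c$, we have $r>0$.

Let $\Pi_f$ consist of the points of $\Pi$ whose cut is not in $[c,f]$. We define three objects from $\Pi_f$ alone, counting all of its points whether or not they are accepted.

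- $\tau_f\in[0,\infty]$ is the first time by which every $a\in N_f\cap S'$ has been separated from $c$ by a cut of $\Pi_f$. It is $0$ if $N_f\cap S'$ is empty.
- $Z_f(t)$ is the number of points of $\Pi_f$ born by time $t$ whose cut is in $[0,f]$. These cuts also lie in $[0,c]$.
- $G_f$ is the event that $Z_f(t)\le1+\kappa r^2t$ for all $t$, where $\kappa=1/(8\ln(8K))$.

**Step 1: an upper bound on capture by $f$.** We claim that
$$\mathbb P\big(F(c)=f\mid\Pi_f\big)\le e^{-r^2\tau_f/2}. \tag{5}$$

Let $u(t)$ be the process following $c$ when it is driven by $\Pi_f$ alone. Its center set always contains $f$. For $t<\tau_f$ it also contains some $a\in N_f$. For such $t$, Lemma 5(a), Lemma 5(b) and (1) give
$$\begin{aligned}
\nu_{u(t)}[c,f]&\ge\nu_{u(t)}[a,f]-\nu_{u(t)}[a,c]\\
&\ge|a-f|^2-K(|a|^2+|c|^2)\\
&\ge\big((1-\sqrt w)^2-\tfrac14\big)r^2\ \ge\ r^2/2,
\end{aligned}$$
where we used $w\le1/160$.

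The true process following $c$ agrees with $u(t)$ until the first point of $\Pi\setminus\Pi_f$ that $u(t)$ would accept. If there is such a point, it separates $c$ from $f$, and so $F(c)\ne f$.

The process $\Pi\setminus\Pi_f$ is independent of $\Pi_f$. Hence the conditional probability that there is no such point is $\exp(-\int_0^\infty\nu_{u(t)}[c,f]\,dt)$. This proves (5).

**Step 2: a lower bound for the witness set.** Let $q_f$ be the probability of $\{c\in Y,\ Y\cap S'=\emptyset\}$, given that $f$ is chosen in the first step of generating $Y$.

Condition also on the exponential time $t$. Realize the simulated cuts as the cuts of $\Pi$ born by time $t$. Suppose that:

- (i) $\tau_f\le t$;
- (ii) all the $Z_f(t)$ cuts counted above are retained;
- (iii) no cut in $[c,f]$ is retained.

Then $c\in Y$ by (iii). By (i) and (ii), every $a\in N_f\cap S'$ is separated from $c$ by a retained cut outside $[c,f]$. That cut also separates $a$ from $f$. Hence $Y\cap S'=\emptyset$.

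The number of retained cuts in $[c,f]$ is independent of (i) and (ii). It is Poisson with mean
$$t\Big(w\Lambda\big([0,f]\setminus[0,c]\big)+\Lambda\big([0,c]\setminus[0,f]\big)\Big)\le t\,(wKr^2+K|c|^2)\le r^2t/4 .$$
Given $\Pi_f$, event (ii) has probability $w^{Z_f(t)}$. On $G_f$ this is at least $we^{-r^2t/8}$. Integrating out $t$ gives
$$q_f\ge\int_0^\infty\frac{r^2}8e^{-r^2t/8}\cdot e^{-r^2t/4}\cdot we^{-r^2t/8}\;\mathbb P(G_f,\ \tau_f\le t)\,dt=\frac w4\,\mathbb E\big[\mathbf 1_{G_f}\,e^{-r^2\tau_f/2}\big].$$

By (5), it follows that $\mathbb P(F(c)=f,\ G_f)\le32Kq_f$. Since $f$ is chosen with probability $|f|^2/V$,
$$\sum_{f\text{ remote}}|f|^2\;\mathbb P\big(F(c)=f,\ G_f\big)\le32KV\,q(c,\xi). \tag{6}$$

**Step 3: the exceptional events.** We treat the complements of all the events $G_f$ together. Let $Z(t)$ count the points of $\Pi$ born by time $t$ whose cut is in $[0,c]$. This is a Poisson process of rate $K|c|^2$, and $Z_f\le Z$ for every remote $f$. Put
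$$Q=\sup_{t>0}\frac{(Z(t)-1)_+}{t}.$$
If $G_f$ fails, then $|f|^2<Q/\kappa$.

The variable $Q$ has the law of $K|c|^2Q_0$, where $Q_0=\sup_{j\ge2}(j-1)/\Gamma_j$ and $\Gamma_j$ is the $j$-th arrival of a unit-rate Poisson process. Since $\mathbb P(\Gamma_j\le s)\le s^j/j!$, for $\lambda\ge2e$ we have
$$\mathbb P(Q_0>\lambda)\le\sum_{j\ge2}(e/\lambda)^j\le2e^2/\lambda^2 .$$
Thus $\mathbb EQ_0\le3e<9$, and $\mathbb EQ/\kappa\le72K\ln(8K)|c|^2$.

There are now three cases for $f=F(c)$:

- If $f$ is not remote, then $|f|^2\le8K|c|^2$.
- If $f$ is remote and $G_f$ fails, then $|f|^2\le Q/\kappa$.
- The remaining case is bounded by (6).

Adding the three contributions proves the lemma. ∎

### 4.3 From $c$ to $x$

**Lemma 8.** $\ \mathbb E|F(x)-F(c)|^2\le V/n+K|c|^2+2KL^4|x-c|^2$.

*Proof.* Let $D_t$ be the diameter of the center set, at time $t$, of the process following $c$. Always $D_t^2\le2V$.

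By Lemma 5(a), two centers $a,b$ are both still present at time $t$ with probability at most $e^{-|a-b|^2t}$. Hence $\mathbb P(D_t^2>\lambda)\le\min(1,n^2e^{-\lambda t})$, and so
$$\mathbb ED_t^2\le\min(2V,\ L/t).$$

Let $\beta$ be the first birth time of a cut in $[c,x]$. Put $\mu=\Lambda[c,x]$ and $t_*=nL/V$. The processes following $c$ and $x$ agree before time $\beta$. So $|F(x)-F(c)|$ is at most $D_{\beta-}$ if $\beta\le t_*$, and at most $D_{t_*}$ otherwise.

Cuts in $[c,x]$ are born at rate $\mu$, independently of the past. Therefore
$$\mathbb E|F(x)-F(c)|^2\le\mathbb ED_{t_*}^2+\mu\int_0^{t_*}\mathbb ED_t^2\,dt\le\frac Vn+\mu L\big(1+\ln(2n)\big)\le\frac Vn+\mu L^2 .$$
Finally, (1) gives
$$\mu L^2\le KL^2\big(2|c|\,|x-c|+|x-c|^2\big)\le K|c|^2+2KL^4|x-c|^2. \qquad∎$$

*Proof of Proposition 6.* We have
$$|x-F(x)|^2\le4\big(|x-c|^2+|c|^2+|F(c)|^2+|F(c)-F(x)|^2\big).$$
Apply Lemmas 7 and 8. For $K\ge20$, both $1+K+80K\ln(8K)$ and $32K$ are at most $27K^2$. Hence
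$$\mathbb E|x-F(x)|^2\le108K^2\Big(|c|^2+\frac Vn+Vq(c,\xi)\Big)+12KL^4|x-c|^2,$$
which is the claim. ∎

## 5. Proof of Theorem 1

### The cost

The case $k=1$ is trivial, so let $k\ge2$. Fix $x\in\mathbb R^d$ and $c\in U$, and put $\varepsilon=|x-c|^2$.

Let $v_0,v_1,\dots,v_J$ be the states on the path from the root to the leaf of $c$, so that $J\le k-1$. We index their parameters by $j$, with $n_J=1$. By (2),
$$K_j\le\bar K(n_j),\qquad\text{where }\ \bar K(s)=10\big(2+\log_{4/3}(k/s)\big)^2 .$$

If no cut on this path separates $x$ from $c$, then the cost of $x$ is $\varepsilon$. Otherwise, condition on the path up to and including the first such cut. The subtree entered by $x$ is grown with fresh randomness, so Proposition 6 applies to it. The second term of that proposition is paid only once, and it is $O(\log^6k)\,\varepsilon$.

For the first term, we enlarge the bound by summing over all cuts on the path that separate $x$ from $c$. With Lemma 5(c), this gives
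$$\begin{aligned}
\mathbb E|x-T(x)|^2&\le O(\log^6k)\,\varepsilon+\mathbb E\sum_{j<J}\frac{108K_j^2V_j}{\|\nu_{v_j}\|}\int_{[c,x]}p_{v_j}(c,\xi)\,\nu_{v_j}(d\xi)\\
&\le O(\log^6k)\,\varepsilon+2160\,\varepsilon\;\mathbb E\sum_{j<J}\frac{K_j^2V_j}{\|\nu_{v_j}\|}.
\end{aligned} \tag{7}$$

On the other hand, Lemmas 5(a) and 4 show that, on $\{j<J\}$,
$$\mathbb E[n_j-n_{j+1}\mid v_0,\dots,v_j]=\sum_{b\in S_j}\frac{\nu_{v_j}[b,c]}{\|\nu_{v_j}\|}\ge\frac{V_j}{8\|\nu_{v_j}\|}.$$
Since $\bar K$ is decreasing,
$$\mathbb E\sum_{j<J}\frac{K_j^2V_j}{\|\nu_{v_j}\|}\le8\,\mathbb E\sum_{j<J}\bar K(n_j)^2(n_j-n_{j+1})\le8\sum_{s=2}^k\bar K(s)^2 .$$
The last expression is at most
$$800\,k\int_0^1\big(2+\log_{4/3}(1/y)\big)^4\,dy=O(k).$$
Substituting into (7) gives $\mathbb E|x-T(x)|^2=O(k)\,\varepsilon$, with an absolute constant.

### The running time

The expectation defining $h_v$ need not be computed, because we can use rejection sampling. Let $R_i$ be the width of $S$ in coordinate $i$. Repeat the following trial until it accepts.

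1. Choose $i$ with probability proportional to $R_i^2$. Choose $\theta$ uniformly in the range of $S$ in coordinate $i$.
2. Draw fresh witness sets $Y_1,\dots,Y_n$ and compute $g_i(\theta)$.
3. Accept $(i,\theta)$ with probability $g_i(\theta)/(\ell(\ell+1)R_i)$.

The last quantity is at most $1$, because $g_i(\theta)\le\ell(\ell+1)|\theta-m_i|$ and $m$ lies in the bounding box of $S$. The accepted cut has density proportional to $\mathbb Eg_i(\theta)$, as required. By (3), each trial accepts with probability at least $1/(20\ell(\ell+1))$.

To compute $g_i(\theta)$, it suffices to examine intervals whose endpoints are $\theta$ or atoms of $\pi_i$.

To generate $Y$, we need only the retained cuts in $[m,f]\cup\bigcup_{a\in N_f}[m,a]$. These form a Poisson process with explicit piecewise linear density. With $r=|f-m|$, their expected number is at most
$$\frac8{r^2}\,\big(wKr^2+nKwr^2\big)=n+1 .$$
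So each of the $k-1$ cuts of the tree takes expected polynomial time. ∎

## 6. Proof of Theorem 3

### The instance

Write $k=2n+1$ with $n\ge16$, and put $R=\ln\ln n\ge1$. Take independent random variables $E_1,\dots,E_n,B_1,\dots,B_n$, where each $E_j$ is standard exponential and each $B_j$ is uniform on $\{0,R\}$. Let
$$A_j=\min\big(R,\ \lfloor nE_j\rfloor/n\big).$$
Let $(\Omega,P)$ be the finite probability space of joint values of all the $A_j$ and $B_j$.

We use one special coordinate, written first, and one coordinate for each $\omega\in\Omega$. For small $\Delta>0$, the centers are $c=0$ and
$$a^j=\Big(0,\ \big(\sqrt{P(\omega)}\,A_j(\omega)\big)_\omega\Big),\qquad b^j=\Big(\Delta,\ \big(\sqrt{P(\omega)}\,B_j(\omega)\big)_\omega\Big),\qquad1\le j\le n.$$
The data set consists of these $k$ centers and the point $x=(\Delta,0,\dots,0)$.

The reference cost is at most $\Delta^2$. Since $|x-b^j|^2=R^2/2$, any cluster containing $x$ and some $b^j$ costs at least $R^2/4$, whichever center it uses.

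### The process without the special coordinate

Follow the cell of $c$ in continuous time, giving a gap of length $g$ the rate $g^2/4$. This rate is the integral over the gap of the distance to its nearer endpoint.

For now, suppress all cuts in the special coordinate. Let $N$ and $M$ be the current numbers of centers $a^j$ and $b^j$ in the cell. In both versions of the rule, the rates are bounded above by giving the cut $(\omega,\sqrt{P(\omega)}\,\theta)$, for $0<\theta<R$, the intensity $P(\omega)\rho(\omega,\theta)\,d\theta$, where
$$\rho(\omega,\theta)=\operatorname{dist}\big(\theta,\ \{0\}\cup\{A_j(\omega):a^j\text{ is present}\}\big).$$

Fix the set of present centers, with $N\ge2$. Let $W$ be the distance from $\theta$ to the largest element of $\{0\}\cup\{E_j:a^j\text{ is present},\ E_j\le\theta\}$. The exponential density is at least $e^{-\theta}$ on $[0,\theta]$, so $\mathbb P(W>y)\le\exp(-Nye^{-\theta})$. Since $\rho\le W+1/n$,
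$$\mathbb E_\omega\,\rho(\omega,\theta)\le2e^\theta/N. \tag{8}$$

*Removal of the centers $a^j$.* A cut removes $a^j$ only if $A_j(\omega)>\theta$, which has probability at most $e^{-\theta}$. Apply the estimate (8) to the other $N-1$ centers, whose variables are independent of $A_j$. This shows that $a^j$ is removed at rate at most $2R/(N-1)$. So $N$ decreases at expected rate at most $4R$.

*Removal of the centers $b^j$.* Under $P$, the number $M'$ of present centers $b^j$ that survive a cut is $\mathrm{Bin}(M,\frac12)$ and is independent of $\rho$. By Jensen's inequality and (4),
$$\mathbb E_\omega\ln\frac{1+M}{1+M'}\le\ln2 .$$
By (8), $\ln(1+M)$ therefore decreases at expected rate at most $2e^R/N=2(\ln n)/N$.

Let $\sigma$ be the first time at which $N<n/2$ or $M=0$. It has finite mean, since the chain is finite and ends with $c$ alone. Consider
$$\Psi=\frac{2(n-N)}n+1-\frac{\ln(1+M)}{\ln(1+n)}.$$
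This quantity starts at $0$ and is at least $1$ at time $\sigma$. Before $\sigma$, its drift is at most $(8R+4)/n$. Optional stopping gives
$$\mathbb E\sigma\ge\frac n{8R+4}\ge\frac n{12R}.$$
The law of $\sigma$ does not depend on $\Delta$.

### Restoring the special coordinate

While $M>0$, the special coordinate has a single gap, of rate $\Delta^2/4$. It acts as an independent exponential clock. Cuts in the other coordinates never separate $x$ from $c$.

If this clock rings before $\sigma$, then $x$ enters a cell containing only centers $b^j$. As $\Delta\to0$, this happens with probability
$$1-\mathbb Ee^{-\Delta^2\sigma/4}=(1+o(1))\,\Delta^2\,\mathbb E\sigma/4 .$$
For sufficiently small $\Delta$, the expected cost divided by the reference cost is therefore at least
$$(1-o(1))\,\frac{R^2}4\cdot\frac{n}{48R}\ge\frac{n\ln\ln n}{200}. \qquad∎$$
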